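\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\BB{\mathbb{B}}
\def\cM{\mathcal{M}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\hD{\widehat{\mathcal{D}}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\fX{\mathfrak{X}}
\def\fk{\mathfrak{k}}
\def\fc{\mathfrak{c}}
\def\fn{\mathfrak{n}}
\newcommand{\step}[2]{\vspace{2mm}\noindent{\it $#1$ step. #2}}
\newcommand{\pf}[1]{\vspace{2mm}\noindent{\bf #1.}}
\newcommand{\done}{\hfill$\Box$\vspace{2mm}}

\begin{document}

\begin{center}
{\bf\Large Pseudoconvex domains in complex manifolds\\[1mm]
with a maximal torus action}
\end{center}
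\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $E=\CC^k\times(\CC^*)^{m-k}$ with $0\le k\le m$, and let $Z\subset E$ be a
union, possibly empty, of coordinate subspaces of codimension at least two.
Let $H$ be a closed complex Lie subgroup of $\TT=(\CC^*)^m$ which acts freely
and properly on $E\setminus Z$. We call
$$\cM=(E\setminus Z)/H$$
a {\sl manifold of toric type}. The Hopf surface $\cH_{(a,b)}$,
$1<|a|\le|b|$, is the case $k=m=2$, $Z=\{0\}$, $H=\{(a^n,b^n):n\in\ZZ\}$.

An effective action of a compact torus $K$ on a complex manifold $M$ by
biholomorphisms is {\sl maximal} if $\dim K+\dim K_p=\dim_\RR M$ for some
isotropy group $K_p$. By Ishida's classification \cite{is}, in the form
\cite[Theorem 4.9]{us}, every compact connected complex manifold with such an
action is of toric type. Thus the class contains diagonal Hopf manifolds,
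Calabi--Eckmann manifolds, LVM and LVMB manifolds, and compact complex tori.
It also contains all smooth toric varieties \cite{cox}. In general $\cM$ is
neither K\"ahler nor homogeneous, and we do not assume that it is compact.

A domain $D\subset\cM$ is {\sl pseudoconvex} if each point of $\cM$ has a
neighborhood whose intersection with $D$ is Stein. No regularity of
$\partial D$ and no exhaustion function is assumed. Levenberg and Yamaguchi
\cite{ly}, using the Robin functions of \cite{kly}, listed the non-Stein
pseudoconvex domains with $C^\omega$ boundary in $\cH_{(a,b)}$. Miebach
\cite{mi} extended their result to domains with a continuous plurisubharmonic
exhaustion, by the methods which Hirschowitz \cite{hi1,hi2} had developed for
homogeneous manifolds. Recently Ivashkovych, Miebach and Shevchishin
\cite{ims} treated non-diagonal Hopf surfaces and, following Ueda \cite{ue},
generalized Hirzebruch manifolds. Here we solve the Levi problem for domains
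in all manifolds of toric type.

The abelian group $G=\TT/H$ acts on $\cM$, and we identify it with its open
orbit $\cM^*$. We put $D^*=D\cap\cM^*$. The Lie algebra $\fX$ of $G$ consists
of the vector fields induced on $\cM$ by
$\sum\alpha_jz_j\,\partial/\partial z_j$, $\alpha\in\CC^m$. We define
\begin{align*}
\fX_u&:=\mbox{the complex span in $\fX$ of the fields }
\sum_j(\log|h_j|)\,z_j\frac{\partial}{\partial z_j},\quad h\in H;\\
\fX_D&:=\{X\in\fX_u:\ (\exp tX)D=D\mbox{ for all }t\in\CC\}.
\end{align*}
For $\cH_{(a,b)}$, the space $\fX_u$ is spanned by the field $X_u$ of
\cite{ly}. Let $\BB$ be the unit ball in $\CC^2$. We say that $D$ {\sl has no
punctures} if every holomorphic map $\BB\setminus\{0\}\to D$ extends to a
holomorphic map $\BB\to D$. We say that $D$ is {\sl disk-convex} if, for each
compact $C\subset D$, the closed analytic disks in $D$ with boundary in $C$
all lie in one compact subset of $D$.

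\begin{theorem}\label{thm1}
Let $D$ be a pseudoconvex domain in a manifold $\cM$ of toric type. The
following are equivalent:
\begin{enumerate}
\item[{\rm(1)}] $D$ is Stein.
\item[{\rm(2)}] $\fX_D=0$ and $D$ has no punctures.
\item[{\rm(3)}] $D$ is disk-convex, and no non-constant integral curve
$\{(\exp tX)p:t\in\CC\}$ with $X\in\fX$ is a relatively compact subset of $D$.
\end{enumerate}
Moreover, whenever $D$ has no punctures, it has a $C^\infty$ plurisubharmonic
exhaustion function whose Levi form at each point $p$ has null space exactly
$\{X(p):X\in\fX_D\}$.
\end{theorem}

Punctures cannot be ignored: a punctured ball is pseudoconvex in the blow-up
of $\mathbb{P}^2$ at its center, and there $\fX_u=0$.

We next describe the domains which are not Stein. The closure $K_D$ of
$\exp\fX_D$ in $G$ is a compact torus which preserves $D$. Let $\fk_D$ be its
Lie algebra and $\fc_D=\fk_D+i\fk_D\subset\fX$. For $p\in D$ let $B_p$ be the
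component of $\{X\in\fc_D:(\exp X)p\in D\}$ containing $0$. We call
$(\exp B_p)p$ the {\sl leaf} through $p$.

\begin{theorem}\label{thm2}
Let $D$ be any pseudoconvex domain in a manifold of toric type.
\begin{enumerate}
\item[{\rm(1)}] Each $B_p$ is convex, with $B_p+\fk_D=B_p$. There are a
normal Stein space $S$ and a holomorphic map $r:D\to S$, constant on the
leaves, such that $r^*:\cO(S)\to\cO(D)$ is bijective.
\item[{\rm(2)}] $D$ has a plurisubharmonic exhaustion function (not required
to be continuous) if and only if it is disk-convex.
\item[{\rm(3)}] $D$ is holomorphically convex if and only if it is
disk-convex and every leaf is relatively compact in $D$.
\item[{\rm(4)}] Either $D$ is invariant under the complex flow of a non-zero
$X\in\fX$, or $\cO(D)$ separates the points of $D^*$.
\end{enumerate}
\end{theorem}

For the Hopf surface we recover the list in \cite[Theorem 1.1]{ly}, with no
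condition on the boundary. As in that paper, put
$\rho=\log|b|/\log|a|$ and $\Sigma_c=\{|w|=c|z|^\rho\}/H$ for
$0\le c<\infty$, and $\Sigma_\infty=\{z=0\}/H$.

\begin{corollary}\label{cor}
Let $D\subset\cH_{(a,b)}$ be a pseudoconvex domain which is not Stein. If
$a^\mu=b^\nu$ for some positive integers $\mu,\nu$, then $D$ is the preimage
of a domain in $\mathbb{P}^1$ under the elliptic fibration. Otherwise
$D=\bigcup_{c\in I}\Sigma_c$ for a relatively open interval
$I\subset[0,\infty]$.
\end{corollary}

A form of the Stein criterion persists for Riemann domains and for
non-commutative groups. An {\sl entire curve} is a non-constant holomorphic
map from $\CC$.

\begin{theorem}\label{thm3}
Let $L\subset GL(m,\CC)$ be a connected reductive group, and let $H\subset L$
be a closed complex subgroup such that $L/H$ has a continuous
plurisubharmonic exhaustion function. Suppose that $H$ acts freely and
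properly on the complement of an invariant analytic set $Z\subsetneq\CC^m$.
Then a locally Stein Riemann domain $D$ with finite fibers over
$(\CC^m\setminus Z)/H$ is Stein if and only if it has no punctures and no
entire curve with relatively compact image.
\end{theorem}

The hypothesis on $L/H$ holds when $L=\TT$, when $H$ is reductive, and when
$L/H$ is compact. It is natural to ask whether this criterion is valid in
every equivariant compactification of an abelian complex Lie group, or at
least in every Hopf manifold. The answer is no.

\begin{theorem}\label{thm4}
There are a non-diagonal Hopf threefold, which is an equivariant
compactification of an abelian complex Lie group, and a pseudoconvex domain
$D$ in it with the following properties: $D$ has no punctures, no entire
curve with relatively compact image, and no plurisubharmonic exhaustion
function. In particular $D$ is not Stein.
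\end{theorem}

Thus the result of \cite{ims} that proper pseudoconvex subdomains of
non-diagonal Hopf surfaces are Stein does not extend, for locally Stein
domains, to dimension three. We do not classify the domains in non-diagonal
Hopf manifolds, and we do not treat Riemann domains with infinite fibers.

\vspace{2mm}
The proofs rest on one observation. In \cite{ly} and \cite{mi} one constructs
a plurisubharmonic function by moving $D$ with $G$, and the difficulty lies
along $\cM\setminus\cM^*$, where the orbits are not open. We consider instead
the set $\cD=\{(g,z):g[z]\in D\}$. It is a principal $\TT$-bundle over all of
$D$, and it is also an open subset of the abelian Lie group $G\times E$. After
filling in removable points of $G\times Z$, we construct an exhaustion function
on this group by translations. We then return to $D$ by the minimum principle.
The passage to a principal bundle and the filling are Ueda's method
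\cite{ue,ims}, which needs a reductive structure group. The extra factor $G$
is what replaces $H$ by the reductive group $\TT$.

\vspace{2mm}
Section 2 collects the facts about $\cM$ that we need. In section 3 we state
two lemmas on domains in abelian Lie groups and recall some known theorems.
The results above are proved in section 4, which ends with the example for
Theorem \ref{thm4}. The two lemmas are proved in Appendix A and Appendix B.

\section{Properties of manifolds of toric type}

We write $[z]$ for the class of $z$ modulo $H$, and $T=(S^1)^m\subset\TT$.
The group $G$ has finitely many orbits in $\cM$, one for each possible set of
vanishing coordinates. The boundary of an orbit is a union of orbits of
smaller dimension.

The homomorphism ${\rm Log}:\TT\to\RR^m$, $t\mapsto(\log|t_j|)_j$, is proper.
Let $V$ be the real span of ${\rm Log}\,H$. Then ${\rm Log}\,H$ is closed and
cocompact in $V$, so
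$$U:G\to\RR^m/V,\qquad U[t]={\rm Log}\,t \bmod V,$$
is a proper homomorphism. For the Hopf surface it is the function $U[z,w]$ of
Ueda used in \cite{ly}. If $X\in\fX$ has coefficients $\alpha\in\CC^m$, then
$\exp\CC X\Subset G$ exactly when $\Re(t\alpha)\in V$ for all $t\in\CC$, that
is, when $\alpha\in V+iV$. Hence
\begin{equation}\label{xu}
\fX_u=\{X\in\fX:\ \exp\CC X\Subset G\}.
\end{equation}
In particular $K_D$ is a compact torus. It preserves $D$, because a dense
subgroup preserves the closed set $\cM\setminus D$. Consequently
\begin{equation}\label{inner}
\mbox{the integral curves of $X\in\fX_D$ through points of $D$ are relatively
compact in $D$.}
\end{equation}
If $X\ne0$, those through points of $D^*$ are non-constant.

We regard $E$ as a group, additive in the first $k$ coordinates and
multiplicative in the others, and we set
$$\Gamma=G\times E,\qquad A=G\times Z.$$
Then $\Gamma$ is a connected abelian complex Lie group, and $A$ is an analytic
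subset of codimension at least two. The group $G$ acts on $\Gamma$ by
translation in the first factor. This commutes with the action of $\TT$ given
by
$$t\cdot(g,z)=(g[t]^{-1},\,(t_1z_1,\ldots,t_mz_m)).$$
The $G$-equivariant map
\begin{equation}\label{Pi}
\Pi:\Gamma\setminus A\to\cM,\qquad \Pi(g,z)=g[z],
\end{equation}
is a holomorphic principal $\TT$-bundle. Indeed, if $s$ is a local section of
$E\setminus Z\to\cM$, then $(t,p)\mapsto([t]^{-1},t\,s(p))$ is a local
trivialization of $\Pi$.

The next lemma is the source of punctures. We state it in the generality
needed for Theorem \ref{thm3}.

\begin{lemma}\label{punct}
Let a closed complex subgroup $H\subset GL(m,\CC)$ act freely and properly on
an open set $\Omega\subset\CC^m$. Let $\varphi:\BB\to\CC^m$ be holomorphic,
with $\varphi(\BB\setminus\{0\})\subset\Omega$ and $\varphi(0)\notin\Omega$.
Then $[\varphi]:\BB\setminus\{0\}\to\Omega/H$ has no holomorphic extension to
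$\BB$.
\end{lemma}

\pf{Proof} An extension would lift near $0$ to a holomorphic map $\varphi_1$
into $\Omega$. On a punctured neighborhood of $0$ we would have
$\varphi=h\varphi_1$ with $h$ holomorphic and $H$-valued. The matrix functions
$h$ and $h^{-1}$ extend across $0$ by Hartogs' theorem, and $h(0)\in H$ since
$H$ is closed. Then $\varphi(0)=h(0)\varphi_1(0)\in\Omega$, a contradiction.
\done

\section{Preliminary results}

In the first two lemmas $\Gamma=\CC^N/\Lambda$ is any connected abelian
complex Lie group, written additively, and $Y\subset\Gamma$ is a pseudoconvex
domain. Let $\fn$ be the complex subspace of those $v\in\CC^N$ for which
$\CC v$ has relatively compact image in $\Gamma$ and $Y+\CC v=Y$. Let $K$ be
the closure of the image of $\fn$. As in section 2, it is a compact torus
preserving $Y$. We write $\fk$ for its Lie algebra and $\fc=\fk+i\fk$. For
$p\in Y$, let $B_p$ be the component of $\{v\in\fc:p+v\in Y\}$ containing $0$.
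The {\sl leaves} $p+B_p$ form a partition of $Y$. We denote Levi forms by
$\cL$.

\begin{lemma}\label{exh}
There is a $K$-invariant $C^\infty$ plurisubharmonic exhaustion function
$\Phi\ge0$ on $Y$ such that $\cL\Phi$ has null space $\fn$ at every point.
\end{lemma}

\begin{lemma}\label{leaf}
Each $B_p$ is convex and $B_p+\fk=B_p$. The space $Y_0$ of leaves is a Stein
manifold, the projection $\pi:Y\to Y_0$ is a holomorphic submersion, and
$\pi^*\cO(Y_0)=\cO(Y)$. For any $\Phi$ as in Lemma \ref{exh}, the function
$\Phi_0(y)=\min_{\pi^{-1}(y)}\Phi$ is a $C^\infty$ strictly plurisubharmonic
exhaustion function on $Y_0$.
\end{lemma}

Lemma \ref{exh} is proved in Appendix A by the method of Hirschowitz
\cite{hi2}. Lemma \ref{leaf} is proved in Appendix B. Foliations of this kind
were studied by Gilligan, Miebach and Oeljeklaus \cite{gmo}, and the
construction of a quotient from the critical points of an invariant
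plurisubharmonic function is familiar from Hamiltonian reduction; cf.
\cite{he}.

Kiselman's minimum principle \cite{ki} says that if $\varphi(\zeta,b)\ge0$ is
plurisubharmonic on $\CC^l\times(\mbox{a ball})$ and independent of
$\Im\zeta$, then $\inf_\zeta\varphi(\zeta,b)$ is plurisubharmonic in $b$. We
also need the computation behind it.

\begin{lemma}\label{min}
Let $\varphi(x,b)$ be a real $C^\infty$ function near
$(x_0,b_0)\in\RR^l\times\CC^d$, regarded as a function of $(x+iy,b)$. Suppose
that $\varphi_x=0$ and $\varphi_{xx}>0$ at $(x_0,b_0)$. Let $x(b)$ be the
nearby solution of $\varphi_x=0$, and $\psi(b)=\varphi(x(b),b)$. Then $\psi$
is $C^\infty$, and at the given point
$$\cL\psi(\beta)=\min_{\zeta\in\CC^l}\cL\varphi(\zeta,\beta),\qquad
\beta\in\CC^d.$$
If $\cL\varphi\ge0$, the null space of $\cL\psi$ is therefore the projection
of that of $\cL\varphi$.
\end{lemma}

\pf{Proof} Put $J=\varphi_{xx}$, $\gamma=\sum_j\varphi_{xb_j}\beta_j\in\CC^l$
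and $\sigma=\sum_{i,j}\varphi_{b_i\bar b_j}\beta_i\bar\beta_j$. Implicit
differentiation gives $\cL\psi(\beta)=\sigma-\gamma^*J^{-1}\gamma$. This is
the minimum of
$\cL\varphi(\zeta,\beta)=\frac14\zeta^*J\zeta+\Re(\zeta^*\gamma)+\sigma$,
attained at $\zeta=-2J^{-1}\gamma$. \done

We use freely the theorems of Oka and Docquier--Grauert that a locally Stein
Riemann domain over a Stein manifold is Stein, and Grauert's theorem that a
manifold with a strictly plurisubharmonic exhaustion function is Stein. We
also need the following results.

\begin{enumerate}
\item[$(\alpha)$] (Grauert--Remmert \cite{gr}, Ueda \cite{ue}; see
\cite[Theorem 2.1]{ims}.) Let $W$ be a Riemann domain over a manifold $M$,
locally Stein over the complement of a nowhere dense analytic set $A$. A
boundary point of $W$ is {\sl removable along $A$} if it has a neighborhood in
$W\cup\partial W$ which is a schlicht domain in $M$ and in which all boundary
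points lie over $A$. The Riemann domain obtained by adjoining all such points
to $W$ is locally Stein over $M$. In particular, if ${\rm codim}\,A\ge2$ and
$W$ is a pseudoconvex domain in $M\setminus A$, then the interior of $W\cup A$
is pseudoconvex in $M$.
\item[$(\beta)$] (Snow \cite{sn}.) If a reductive group acts holomorphically
on a Stein manifold $Y$, there are a normal Stein space $S$ and an invariant
holomorphic map $Y\to S$ which identifies $\cO(S)$ with the algebra of
invariant holomorphic functions on $Y$.
\item[$(\gamma)$] (Hirschowitz \cite[Proposition 3.4]{hi2}; see
\cite[Theorem 2.1]{gmo}.) If a non-compact Riemann domain over a complex
homogeneous manifold has a continuous plurisubharmonic exhaustion function and
is not Stein, then it contains an entire curve with relatively compact image.
\item[$(\delta)$] (Matsushima--Morimoto \cite{mm}.) If the total space of a
holomorphic principal bundle with reductive structure group is Stein, then so
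is the base.
\end{enumerate}
The last two are needed only for Theorem \ref{thm3}.

\section{Construction of the plurisubharmonic exhaustion function $\psi$ on $D$}

Let $D$ be a pseudoconvex domain in $\cM$. With $\Gamma$, $A$ and $\Pi$ as in
section 2, we set
$$\cD:=\Pi^{-1}(D),\qquad
\hD:=\mbox{the interior of $\cD\cup A$ in $\Gamma$}.$$
The set $\cD$ is connected, since it is a $\TT$-bundle over $D$. It is
pseudoconvex in $\Gamma\setminus A$, since $\Pi$ is locally a product with
Stein fiber. By $(\alpha)$, $\hD$ is a pseudoconvex domain in $\Gamma$. It is
$\TT$-invariant, and $\hD\setminus A=\cD$.

We apply section 3 to $Y=\hD$. A relatively compact complex one-parameter
subgroup of $\Gamma$ lies in $G$, by Liouville's theorem. An element of $G$
preserves $\hD$ if and only if it preserves $D$. So (\ref{xu}) gives
$$\fn=\fX_D,\qquad K=K_D,\qquad \fc=\fc_D,\qquad
B_w=B_{\Pi(w)}\ \mbox{ for }w\in\cD.$$
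Let $\Phi$ be given by Lemma \ref{exh}. Since $T$ is compact and commutes with
$G$, averaging over $T$ preserves the properties of $\Phi$. We therefore take
$\Phi$ to be $T$-invariant, and we define
$$\psi(p):=\inf\{\Phi(w):w\in\Pi^{-1}(p)\},\qquad p\in D.$$

\begin{lemma}\label{basic}
\quad
\begin{enumerate}
\item[1.] $\psi$ is plurisubharmonic on $D$.
\item[2.] If $D$ is disk-convex, then $\{\psi<c\}\Subset D$ for every $c$.
\item[3.] If $D$ has no punctures, then $\hD=\cD$.
\item[4.] If $\hD=\cD$, then $\psi$ is a $C^\infty$ exhaustion function, and
the null space of $\cL\psi$ at $p$ is $\{X(p):X\in\fX_D\}$.
\end{enumerate}
\end{lemma}

\pf{Proof} In a local trivialization of $\Pi$ with fiber coordinate
$t=e^{x+iy}$, $x,y\in\RR^m$, the function $\Phi$ does not depend on $y$. So 1.
is Kiselman's minimum principle.

For 2., we show that each $w\in\hD$ has a neighborhood $N$ with
$\Pi(N\setminus A)\Subset D$. This suffices, since $\{\Phi\le c\}$ is compact
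and $\{\psi<c\}\subset\Pi(\{\Phi\le c\}\setminus A)$. In local coordinates
near $w$, choose a small vector $v$ such that the disk
$\Delta_w=\{w+\zeta v:|\zeta|\le1\}$ lies in $\hD$ and its boundary circle
misses $A$. For $w'$ in a small neighborhood $N$ of $w$, the disks
$\Delta_{w'}$ lie in $\hD$ and their boundaries lie in a fixed compact set
$C\subset\cD$. As ${\rm codim}\,A\ge2$, the disk $\Delta_{w'}$ misses $A$ for
almost all $w'\in N$. For these $w'$, $\Pi(\Delta_{w'})$ is an analytic disk
in $D$ with boundary in $\Pi(C)$. Hence $\Pi(w')$ lies in a fixed compact set
$C'\subset D$. By continuity $\Pi(N\setminus A)\subset C'$.

For 3., suppose that $(g,z^0)\in\hD$ with $z^0\in Z$. Since
${\rm codim}\,Z\ge2$, there is an affine map $\varphi:\BB\to E$ with
$\varphi(0)=z^0$, $\varphi^{-1}(Z)=\{0\}$ and
$\{g\}\times\varphi(\BB)\subset\hD$. Then $g[\varphi]$ maps
$\BB\setminus\{0\}$ into $D$, and by Lemma \ref{punct} it does not extend.

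For 4., note that $\Phi$ is now an exhaustion function on $\cD$. Thus the
infimum is attained, and $\{\psi\le c\}=\Pi(\{\Phi\le c\})$ is compact. We
claim that $\Phi_{xx}>0$. Let $\xi\in\RR^m$ be a null vector of $\Phi_{xx}$ at
$w=(g,z)$. Then the tangent vector at $s=0$ of $s\mapsto e^{s\xi}\cdot w$ is a
null vector of $\cL\Phi$, so it belongs to $\fX_D$. This means that
$\xi_jz_j=0$ for all $j$ and that $[e^{s\xi}]\in K_D$ for all $s\in\RR$. Hence
$e^{s\xi}\cdot w$ stays in the compact set $K_Dw\subset\cD$. Since $\TT$ acts
properly on $\cD$, we get $\xi=0$, proving the claim. It follows that on each
fiber $\Phi$ has a unique, non-degenerate minimum in $x$. By Lemma \ref{min},
$\psi$ is smooth and the null space of $\cL\psi$ is the image of $\fX_D$ under
$d\Pi$. As $\Pi$ is $G$-equivariant, this is the space stated. \done

To construct holomorphic functions we use the leaf space $\pi:\hD\to Y_0$ of
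Lemma \ref{leaf}. The action of $\TT$ commutes with $G$, so it permutes the
leaves. Since $\pi$ has local holomorphic sections, $\TT$ acts holomorphically
on $Y_0$, and $\Phi_0$ is $T$-invariant. Holomorphic functions on $\cD$ extend
across $A$, so we have the identifications
\begin{equation}\label{alg}
\cO(D)=\cO(\cD)^\TT=\cO(\hD)^\TT=\cO(Y_0)^\TT.
\end{equation}
The average over $T$ of a holomorphic function on $Y_0$ is $\TT$-invariant, by
the identity theorem. The first half of the next proof is the argument of
Kempf and Ness \cite{kn}.

\begin{lemma}\label{sep}
Let $y\in Y_0$ and $\inf_{\TT y}\Phi_0>c$. Then there is
$f\in\cO(Y_0)^\TT$ with $f(y)=1$ and $|f|<1/2$ on $\{\Phi_0\le c\}$.
\end{lemma}

\pf{Proof} Let $y_1$ be a minimum point of $\Phi_0$ on the closure of $\TT y$.
Write $\RR^m=\mathfrak{s}\oplus\mathfrak{s}'$, where $\mathfrak{s}$ consists
of those $\xi$ whose vector field vanishes at $y_1$, and hence along
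$\TT y_1$. Then $\TT y_1=Te^{\mathfrak{s}'}y_1$. The function
$\xi\mapsto\Phi_0(e^\xi y_1)$ is strictly convex on $\mathfrak{s}'$ and has a
minimum at $0$, so it tends to infinity. Thus the orbit $\TT y_1$ is closed.
It is then a closed complex submanifold, and $\Phi_0>c$ on it.

By Cartan's Theorem A there are $f_1,\ldots,f_s\in\cO(Y_0)$ which vanish on
$\TT y_1$ and have no common zero on $\{\Phi_0<c+\varepsilon\}$ for some
$\varepsilon>0$. This open set is Stein and Runge in $Y_0$. Solve
$\sum a_jf_j=1$ there, and approximate $a_j$ by $\tilde a_j\in\cO(Y_0)$. Then
$1-\sum\tilde a_jf_j$ equals $1$ on $\TT y_1$ and has modulus less than $1/2$
on $\{\Phi_0\le c\}$. Its average $f$ over $T$ has the same properties. By
invariance and continuity, $f(y)=f(y_1)=1$. \done

\pf{Proof of Theorem \ref{thm2}} (1) The statement about $B_p$ is in Lemma
\ref{leaf}. Let $Y_0\to S$ be the quotient by $\TT$ given by $(\beta)$. The
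composite $\cD\to Y_0\to S$ is $\TT$-invariant, so it descends to a
holomorphic map $r:D\to S$. This map is constant on leaves, and $r^*$ is
bijective by (\ref{alg}).

(2) One direction is the maximum principle. The other is given by 1. and 2. of
Lemma \ref{basic}.

(3) Let $D$ be holomorphically convex. It is disk-convex by the maximum
principle. By (1), the leaf through $p$ lies in the holomorphic hull of
$\{p\}$, which is compact.

Conversely, let $D$ be disk-convex with relatively compact leaves. Then $B_p$
is open and closed in $\fc_D$, so $B_p=\fc_D$. The plurisubharmonic function
$X\mapsto\psi((\exp X)p)$ is bounded above on this complex vector space, hence
constant. For $w\in\Pi^{-1}(p)$ we obtain
\begin{equation}\label{inf}
\inf_{t\in\TT}\Phi_0(t\,\pi(w))
=\inf_{X\in B_p}\ \inf_{t\in\TT}\Phi(t\cdot(\exp X)w)
=\inf_{X\in B_p}\psi((\exp X)p)=\psi(p).
\end{equation}
Let $C\subset D$ be compact and $c>\max_C\psi$. By (\ref{inf}), the orbit in
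$Y_0$ corresponding to a point of $C$ meets $\{\Phi_0\le c\}$. If $\psi(p)>c$,
then (\ref{alg}), (\ref{inf}) and Lemma \ref{sep} give $f\in\cO(D)$ with
$f(p)=1$ and $|f|<1/2$ on $C$. So the holomorphic hull of $C$ lies in
$\{\psi\le c\}$, and it is compact by Lemma \ref{basic}.

(4) Suppose that $D$ is not invariant under the flow of any non-zero
$X\in\fX$. Then $\fX_D=0$, so $\hD=Y_0$ is Stein. It suffices to show that the
orbit of every $w=(g,z)\in\Pi^{-1}(D^*)$ is closed in $\hD$. Indeed, by
Theorem B a holomorphic function can then be prescribed to be $0$ on one such
orbit and $1$ on another, and we average it over $T$.

If $\TT w$ is not closed, the convex function $\xi\mapsto\Phi(e^\xi\cdot w)$
on $\RR^m$ has an unbounded sublevel set. So for some $\xi\ne0$ the points
$e^{s\xi}\cdot w$, $s\ge0$, stay in a compact set $C\subset\hD$. All
coordinates of $z$ are non-zero, so $\xi_j\le0$ for $j\le k$ and $\xi_j=0$ for
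$j>k$. Fix $j$ with $\xi_j<0$, and let ${\bf e}_j$ be the $j$-th basis vector
of $\CC^k$. Give $\Gamma$ a translation-invariant product metric which is
Euclidean on $\CC^k$. For $w'\in\Gamma$, $\zeta\in\CC$ and $s\ge0$ we have
$${\rm dist}\bigl(e^{s\xi}\cdot(w'+\zeta{\bf e}_j),\ e^{s\xi}\cdot w\bigr)
\le{\rm dist}(w',w)+e^{s\xi_j}|\zeta|.$$
If ${\rm dist}(w',w)<{\rm dist}(C,\Gamma\setminus\hD)$, we take $s$ large and
use the invariance of $\hD$ to get $w'+\CC{\bf e}_j\subset\hD$. Thus the
Hartogs radius $R$ of $\hD$ in the direction ${\bf e}_j$ is infinite on an
open set. As $-\log R$ is plurisubharmonic or identically $-\infty$, we have
$\hD+\CC{\bf e}_j=\hD$.

It follows that multiplying $z_j$ by a non-zero constant, with $g$ fixed,
preserves $\hD$ and $\cD$. So the flow of $z_j\,\partial/\partial z_j$
preserves $D$, and this field must be zero in $\fX$. Then $H$ contains the
$j$-th factor of $\TT$. That factor fixes $\{z_j=0\}\setminus Z$, which is
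non-empty. This contradicts the freeness of the action. \done

\pf{Proof of Theorem \ref{thm1}} The last assertion follows from 1., 3. and
4. of Lemma \ref{basic}. If in addition $\fX_D=0$, then $\psi$ is strictly
plurisubharmonic, so (2) implies (1). If $D$ is Stein, we embed it as a closed
submanifold of some $\CC^N$. Then (2) and (3) follow from (\ref{inner}), the
theorems of Hartogs and Liouville, and the maximum principle.

Assume (3). By (\ref{inner}) we have $\fX_D=0$, so the leaves are points. By
Theorem \ref{thm2}, $D$ is holomorphically convex. If it is not Stein, it
contains a compact irreducible analytic set $F$ of positive dimension. Let $O$
be a $G$-orbit of largest dimension among those meeting $F$. Then $F\cap O$ is
open in $F$. Choose a regular point $p$ of $F$ in $O$, and $X\in\fX$ such that
$X(p)$ is non-zero and tangent to $F$. Every $f\in\cO(D)$ is constant on $F$,
so $(Xf)(p)=0$. Applying this to $X^{n-1}f$ gives $(X^nf)(p)=0$ for all
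$n\ge1$.

Let $B$ be the component of $\{t\in\CC:(\exp tX)p\in D\}$ containing $0$. By
the identity theorem, $f((\exp tX)p)=f(p)$ for $t\in B$ and $f\in\cO(D)$. So
these points lie in the compact hull of $\{p\}$. Hence $B$ is closed, $B=\CC$,
and we have an integral curve excluded by (3). \done

\pf{Proof of Corollary \ref{cor}} We may assume $D\ne\cH_{(a,b)}$. If
$(g,0)\in\hD$, then $g[z]\in D$ for all small $z\ne0$, which forces
$D=\cH_{(a,b)}$. Thus $\hD=\cD$. Since $D$ is not Stein, Lemma \ref{basic}
gives $\fX_D=\CC X_u$. So $D$ is a union of orbits of the closure $K_D$ of
$\exp\CC X_u$. By \cite[Lemma 3.1]{ly} and the discussion after it, these
orbits are the fibers of the elliptic fibration if a relation $a^\mu=b^\nu$
holds, and the sets $\Sigma_c$ otherwise. Since $D$ is open and connected, the
result follows. \done

\begin{remark}{\rm
The intervals in Corollary \ref{cor} have an analogue in any $\cM$. Suppose
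that $K_D$ is the whole maximal compact subgroup $\ker U$ of $G$. Then
$\fc_D=\fX$, and $D^*$ is a single leaf. By Theorem \ref{thm2},
$D^*=U^{-1}(\omega)$ for a convex domain $\omega\subset\RR^m/V$, and
$\cO(D)=\CC$.}
\end{remark}

\pf{Proof of Theorem \ref{thm3}} Necessity is proved as before. Suppose that
$D$ satisfies the two conditions. Let $\Omega\to\CC^m\setminus Z$,
$\omega\mapsto z(\omega)$, be the pull-back of $D$. It is a locally Stein,
possibly disconnected, Riemann domain, and a principal $H$-bundle over $D$.

\step{1^{st}}{$\Omega$ is Stein.} Let $Z_1$ be the union of the components of
$Z$ of codimension one. We regard $\Omega$ as lying over the Stein manifold
$\CC^m\setminus Z_1$. Suppose that it has a removable boundary point over
$z^0\in Z\setminus Z_1$. Then it has a section over $N\setminus Z$ for a
neighborhood $N$ of $z^0$. Choose $\varphi:\BB\to N$ affine, with
$\varphi(0)=z^0$ and $\varphi^{-1}(Z)=\{0\}$. The section yields a map
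$\BB\setminus\{0\}\to D$ lying over $[\varphi]$, which does not extend by
Lemma \ref{punct}. So there is no such point, and $\Omega$ is Stein by
$(\alpha)$.

\vspace{2mm}
Let $W=(L\times\Omega)/H$, where $h(\ell,\omega)=(\ell h^{-1},h\omega)$. It is
a principal $L$-bundle over $D$. Define
$$P:W\to L/H\times\CC^m,\qquad P[\ell,\omega]=(\ell H,\ \ell z(\omega)).$$
For a small ball $N\subset L/H$, a section $N\to L$ identifies
$P^{-1}(N\times\CC^m)$ with $N\times\Omega$. Thus $W$ is a locally Stein
Riemann domain with finite fibers over a homogeneous space of the group
$L\times\CC^m$.

\step{2^{nd}}{$W$ has a continuous plurisubharmonic exhaustion function.} We
use the boundary distance of \cite{hi1}. Fix a Hermitian norm on the Lie
algebra $\mathfrak{g}$ of $L\times\CC^m$ such that $\exp$ embeds the unit
ball. For $w\in W$ let $d(w)$ be the supremum of those $r\le1$ for which
$v\mapsto(\exp v)P(w)$ lifts to a map $\{\|v\|<r\}\to W$ sending $0$ to $w$.
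The pull-back of $W$ under $(w,v)\mapsto(\exp v)P(w)$ is locally Stein over
$W\times\mathfrak{g}$, and $d$ is the minimum of $1$ and its Hartogs radius
along $W\times\{0\}$. So $-\log d$ is plurisubharmonic. It is continuous,
because for $r'<r\le1$ and $\gamma$ close to the identity we have
$(\exp\{\|v\|\le r'\})\gamma\subset\exp\{\|v\|<r\}$.

Suppose that $d(w_n)\ge\varepsilon>0$ and $P(w_n)\to b$. Write
$b=(\exp v_n)P(w_n)$ with $v_n\to0$. For large $n$ the path
$(\exp sv_n)P(w_n)$, $0\le s\le1$, lifts to a path from $w_n$ to a point of
the finite set $P^{-1}(b)$. Along a subsequence this point is fixed, and
$w_n$ converges to it. Hence $\max\{-\log d,\chi\circ P\}$ is an exhaustion
function, where $\chi$ is a continuous plurisubharmonic exhaustion function on
$L/H\times\CC^m$.

\vspace{2mm}
A holomorphic map $\CC\to W$ with relatively compact image projects to a point
of $D$. It therefore lies in a fiber, which is a closed copy of $L$, and so it
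is constant. By $(\gamma)$, $W$ is Stein, and by $(\delta)$, $D$ is Stein.
\done

It remains to give the example. It is modeled on the quotient of $SL(2,\CC)$
by a unipotent infinite cyclic group, which is not Stein; cf. \cite{bo}.

\pf{Proof of Theorem \ref{thm4}} On $\CC^3$ let $N(x,y,z)=(0,x,y)$, and put
$$u_t=\exp tN:\ (x,y,z)\mapsto\bigl(x,\ y+tx,\ z+ty+\tfrac12t^2x\bigr),
\qquad q=y^2-2xz.$$
Then $q\circ u_t=q$. Let $\phi_t=e^tu_t$ and
$\cH=(\CC^3\setminus\{0\})/\langle\phi_1\rangle$. The abelian group of
invertible polynomials in $N$ contains $\phi_1$ and acts simply transitively
on $\{x\ne0\}$. So the Hopf threefold $\cH$ is an equivariant compactification
of the quotient of this group by $\langle\phi_1\rangle$. We set
$$D=\{q\ne0\}/\langle\phi_1\rangle .$$
This is the complement of a hypersurface, hence pseudoconvex. Since
$q\circ\phi_1=e^2q$, a set is relatively compact in $D$ if and only if its
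preimage in $\{1\le|q|\le e^2\}$ is bounded.

\step{1^{st}}{$D$ has no punctures.} As $\BB\setminus\{0\}$ is simply
connected, a holomorphic map from it to $D$ lifts to the Stein manifold
$\{q\ne0\}$, where it extends.

\step{2^{nd}}{$D$ has no entire curve with relatively compact image.} Lift a
holomorphic map $\CC\to D$ with relatively compact image to $F:\CC\to\{q\ne0\}$.
Write $F=e^h\,(x,y,z)$ with entire functions $h,x,y,z$ satisfying
$y^2-2xz=1$, and put $s=\Re h$. The map $\phi_{-\lfloor s\rfloor}F$ takes
values in $\{1\le|q|\le e^2\}$, so it is bounded. Hence so is
$$u_{-s}(x,y,z)=\bigl(x,\ y-sx,\ z-sy+\tfrac12s^2x\bigr).$$
Thus $x$ is constant. If $x\ne0$, then $\Im(y/x)$ is bounded, so $y$ is
constant. Then $s$ and $z$ are bounded, so $h$ and $z$ are constant. If $x=0$,
then $y=\pm1$ and $z\mp s$ is bounded. Then $\Im z$ is bounded, so $z$ is
constant, and again $h$ is constant. In both cases $F$ is constant.

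\step{3^{rd}}{$D$ has no plurisubharmonic exhaustion function.} For $\tau\ge1$
let $p_\tau=(2i/\tau,1,0)$, so that $q(p_\tau)=1$. The map
$t\mapsto[\phi_tp_\tau]$ has period $1$. It therefore defines a holomorphic
map into $D$ of the compact annulus $\{0\le\Im t\le\tau\}/\ZZ$. We compute
$$\phi_{i\tau}p_\tau=e^{i\tau}\,(2i/\tau,\,-1,\,0),\qquad
\phi_{i\tau/2}p_\tau=e^{i\tau/2}\,(2i/\tau,\,0,\,i\tau/4).$$
The boundary circles are obtained by applying $\phi_s$, $0\le s\le1$, to
$p_\tau$ and $\phi_{i\tau}p_\tau$. So they lie in a compact subset of $D$
independent of $\tau$. The points $\phi_{i\tau/2}p_\tau$ satisfy $|q|=1$ and
are unbounded, so their classes leave every compact subset of $D$ as
$\tau\to\infty$. By the maximum principle on the annuli, every
plurisubharmonic function on $D$ is bounded above on these classes. Hence it
is not an exhaustion function. \done

\section{Appendix A: Proof of Lemma \ref{exh}}

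We write $\widetilde{\max}$ for the regularized maximum with parameter $1/10$
\cite[I.5.18]{de}. It preserves smoothness and plurisubharmonicity and is at
least the maximum. An argument which is smaller than another by at least
$1/5$ may be omitted from it.

\step{1^{st}}{A smooth exhaustion function.} The squared distance in $\CC^N$
to the real span of $\Lambda$ is convex, and it descends to a plurisubharmonic
exhaustion function $\chi\ge0$ on $\Gamma$. The preimage of $Y$ in $\CC^N$ is
pseudoconvex, and its boundary distance $d$ descends to $Y$. So
$\eta=\max\{\chi,-\log d\}\ge0$ is a continuous plurisubharmonic exhaustion
function on $Y$. (If $Y=\Gamma$, then $\eta=\chi$.)

For $j=0,1,2,\ldots$ the function $2j\eta-j^2=\eta^2-(\eta-j)^2$ is
plurisubharmonic. By convolution we find a smooth plurisubharmonic function
$\eta_j$ near the compact set $\{|\eta-j|\le1\}$ which differs from it by less
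than $0.1$. Then $\eta_j>\eta^2-0.35$ where $|\eta-j|\le1/2$, and these sets
cover $Y$. Also $\eta_j<\eta^2-0.9$ where $|\eta-j|=1$. It follows that
$$\Phi_1(p):=1+\widetilde{\max}\{\eta_j(p):\ |\eta(p)-j|<1\}$$
is a smooth plurisubharmonic function on $Y$ with $\Phi_1\ge\eta^2$.

\vspace{2mm}
Let ${\mathcal P}$ be the set of smooth plurisubharmonic functions on $Y$, and
$$\fn_p=\{v\in\CC^N:\ \partial\varphi(p)(v)=0\mbox{ for all }
\varphi\in{\mathcal P}\}.$$

\step{2^{nd}}{$\fn_p$ does not depend on $p$.} Fix $c$, and take
$\varepsilon>0$ smaller than the distance from $\{\Phi_1\le c+2\}$ to
$\Gamma\setminus Y$. Let $\Phi_1(p)<c$, $\|a\|<\varepsilon$ and
$\varphi\in{\mathcal P}$. For a large constant $R$, the function
$$\widetilde{\max}\{\varphi(\,\cdot+a),\ R(\Phi_1-c)\}$$
equals $\varphi(\,\cdot+a)$ near $p$ and equals $R(\Phi_1-c)$ on
$\{c+1\le\Phi_1\le c+2\}$. So it extends to an element of ${\mathcal P}$. This
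shows that $\fn_p\subset\fn_{p+a}$. By symmetry, $\fn_p$ is locally constant
on $\{\Phi_1<c\}$. Since $c$ is arbitrary and $Y$ is connected, it is
constant.

\step{3^{rd}}{$\fn_p=\fn$.} Let $v\in\fn_p$. By the second step, for any
$p'\in Y$ the set of $t\in\CC$ for which $p'+tv$ lies in the compact level set
$\{\Phi_1=\Phi_1(p')\}$ is open. It is also closed, so it is $\CC$. Thus
$v\in\fn$. Conversely, if $v\in\fn$, then $p+\CC v$ lies in the compact set
$p+K\subset Y$. By Liouville's theorem each $\varphi\in{\mathcal P}$ is
constant on $p+\CC v$, so $v\in\fn_p$. By continuity, this also shows that
each $\varphi\in{\mathcal P}$ is $K$-invariant.

\vspace{2mm}
Finally, choose a sequence $\varphi_j$ which is dense in ${\mathcal P}$ for
$C^1$ convergence on compact sets. Choose $\varepsilon_j>0$ so small that
$$\Phi=\Phi_1+\sum_j\varepsilon_je^{\varphi_j}$$
converges in $C^\infty(Y)$. Then $\Phi\in{\mathcal P}$ is an exhaustion
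function. It is $K$-invariant, so $\cL\Phi$ vanishes on $\fn$. Since
$\cL\Phi(v)\ge\sum\varepsilon_je^{\varphi_j}|\partial\varphi_j(v)|^2$, every
null vector at $p$ belongs to $\fn_p=\fn$. \done

\section{Appendix B: Proof of Lemma \ref{leaf}}

The complex subspace $\fk\cap i\fk$ contains $\fn$, and its image lies in the
compact group $K$, which preserves $Y$. Hence $\fk\cap i\fk=\fn$. Choose a
real subspace $P$ with $\fk=\fn\oplus iP$, and a complex complement $Q$ of
$\fc$. Then
$$\fc=\fn\oplus iP\oplus P,\qquad \CC^N=\fc\oplus Q.$$
We use the complex coordinates $(n,x+iy,b)$ with $n\in\fn$, $x,y\in P$ and
$b\in Q$. The preimage of $Y$ and the function $\Phi$ are invariant under
translation in $n$ and $y$.

For $p\in Y$ let $\omega_p$ be the component of $\{x\in P:p+x\in Y\}$
containing $0$. Then $B_p=\fk+\omega_p$. The tube $\omega_p+iP$ is a component
of a complex affine slice of a pseudoconvex open set, so $\omega_p$ is convex
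by Bochner's tube theorem. This proves the first assertion.

\step{1^{st}}{The function $h_p(x)=\Phi(p+x)$ has exactly one critical point
$x(p)$ in $\omega_p$, and it is a non-degenerate minimum.} The Hessian of
$h_p$ is positive definite, because $P\cap\fn=0$. So it suffices to show that
the convex set $C=\{x\in\omega_p:h_p(x)\le h_p(0)\}$ is compact. It is closed
in $P$, since $\Phi$ is an exhaustion function. If it is unbounded, it
contains a ray $\{s\xi:s\ge0\}$ with $\xi\ne0$. The function $h_p(s\xi)$ is
strictly convex and bounded above, hence strictly decreasing. On the other
hand, the ray has relatively compact image in $\Gamma$. Taking differences in
a convergent sequence, we find $s_j\to\infty$ with $s_j\xi\to0$ in $\Gamma$.
Then $h_p(s_j\xi)\to h_p(0)$, a contradiction.

\step{2^{nd}}{The leaves form a complex manifold.} Let
$M=\{p\in Y:\Phi_x(p)=0\}$. Since $\Phi_{xx}>0$, this is a closed smooth
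submanifold of $Y$ of codimension $\dim P$. It is $K$-invariant, and by the
first step it meets the leaf through $p$ exactly in the orbit $p+x(p)+K$. So
we may identify $Y_0$ with $M/K$. The compact group $K$ acts freely, and hence
$Y_0$ is a Hausdorff smooth manifold of dimension $\dim_\RR Q$.

If $v\in B_p$, the segment from $p$ to $p+v$ lies in $Y$, and so do its small
translates. Therefore
\begin{equation}\label{transl}
\pi(p+a)=\pi(p+v+a)\qquad\mbox{for all small }a\in\CC^N.
\end{equation}
Near a point of $M$, the implicit function theorem shows that
$p\mapsto p+x(p)$ is a smooth retraction onto $M$. So $\pi$ is a smooth
submersion near $M$, and by (\ref{transl}) it is one everywhere. The kernel of
$d\pi$ contains $\fc$, and equals $\fc$ by dimension. Thus the maps
$b\mapsto\pi(p+b)$, for small $b\in Q$, are charts on $Y_0$. By
(\ref{transl}) the transition maps are locally translations. These charts make
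$Y_0$ a complex manifold, and locally $\pi$ is the projection
$(n,x+iy,b)\mapsto b$.

\step{3^{rd}}{Functions on $Y_0$.} The function $\Phi_0$ is induced by
$\Phi|_M$. It is smooth, and it is an exhaustion function because $M$ is
closed in $Y$. As $\Phi$ is strictly plurisubharmonic in the variables
$(x+iy,b)$, Lemma \ref{min} shows that $\Phi_0$ is strictly plurisubharmonic.
Hence $Y_0$ is Stein.

Let $f\in\cO(Y)$. It is bounded on $p+\fn\subset p+K$, hence constant there.
So $f$ is $K$-invariant, and $df$ vanishes on $\fk$. Since $df$ is complex
linear, it vanishes on $\fc$. Thus $f$ is constant on the leaves and descends
to a holomorphic function on $Y_0$. \done

\end{document}
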